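\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\besg}{$b\to X_s\gamma$}

\begin{document}

\begin{center}
{\large\bf Analytic bounds relating the anomalous magnetic moment, {\boldmath\besg} and the Higgs mass for arbitrary trilinear coupling in the MSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Numerical fits of the muon anomalous magnetic moment, the \besg\ rate and the Higgs mass depend on the range allowed for the trilinear coupling. We eliminate this coupling analytically. The higgsino--stop amplitude in \besg\ is enclosed between two closed expressions, valid with exact chargino and stop mixing, with constants $1/3$ and $1/\sqrt8$. The upper constant is optimal to about 1\%. The one-loop Higgs mass confines the mixing parameter in these expressions to an explicit window. This gives a nearly attained upper bound on the chargino contribution to \besg, and an inequality between the three observables which contains neither $A_t$ nor $\tan\beta$ explicitly. In the constrained MSSM the enhanced amplitude is shown to decouple uniformly in $A_0$, even if one stop stays light.
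\end{abstract}

\section{Introduction}

The Fermilab measurement of the anomalous magnetic moment of the muon is now complete~\cite{FNAL}. With the hadronic vacuum polarization taken from the lattice, the world average differs from the Standard Model (SM) value by only $\Delta a_\mu=(38\pm63)\cdot10^{-11}$~\cite{WP}. The radiative decay of the $b$ quark agrees with the SM as well: the measured branching ratio is $(3.49\pm0.19)\cdot10^{-4}$ and the newest prediction is $(3.54\pm0.14)\cdot10^{-4}$~\cite{M26}.

In 2001 both quantities showed deviations. De Boer, Huber, Sander and Kazakov~\cite{BHSK} fitted them, together with the LEP Higgs limit, in the Constrained Minimal Supersymmetric Model (CMSSM). They obtained $300\le m_{1/2}\le610\,(720)$~GeV for $\tan\beta=35\,(50)$ and found that an excess in $a_\mu$ and a deficit in \besg\ favour similar spectra. They also observed that the trilinear coupling, varied up to $A_0=3m_0$, can relax the \besg\ constraint only by tightening the Higgs constraint. Their upper limit has disappeared with the deviation in $a_\mu$, and their region has been excluded by the LHC. The question of how the three observables restrict each other for a free trilinear coupling remains.

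So far it has been answered numerically, in fits of unified models~\cite{GAMBIT,EOS} and in scans of the MSSM. The chargino amplitude for \besg\ was calculated in~\cite{BBMR}, and its large higher-order terms were included in~\cite{DGG}. Its sign and its growth with $\tan\beta$ were analysed in~\cite{GN}, and its correlation with $a_\mu$ in~\cite{MW,BKS}. That the stop mixing needed for the Higgs mass enhances it is well known~\cite{Essig,BDOP,ACSY}. Refs.~\cite{ACSY,KRS} are closest to the present work. They derive limits on stop masses and $\tan\beta$ from benchmark spectra and from expansions in mass ratios. We know of no earlier bound which covers all chargino and stop masses and mixings.

In this paper we derive such bounds for the MSSM with CKM flavour mixing, of which the CMSSM is a special case. The central results are the two-sided estimate (\ref{up}), (\ref{low}) of the higgsino amplitude and the window (\ref{win}) for the stop mixing. As will be shown, they lead to a maximal effect in \besg, eq.~(\ref{env}), and to a minimal deficit for given $a_\mu$, eq.~(\ref{three}). The latter turns the correlation seen in~\cite{BHSK} into an inequality. Eq.~(\ref{cmssm}) covers the CMSSM with no prescribed range for $A_0$.

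The statements refer to the one-loop chargino amplitudes, with the resummations of~\cite{DGG}, and to the one-loop top--stop correction to the Higgs mass. Within these formulae nothing is expanded. The charged Higgs loop, flavour-changing gluino and neutralino loops, and the neutralino part of $a_\mu$ are separate contributions which we do not bound. No numerical fit is performed, and the theoretical numbers below are direct evaluations of the formulae shown.

\section{{\boldmath $a_\mu$, \besg} and the Higgs mass in the MSSM}

We take all parameters real, with $M_2>0$ and $\tan\beta>1$. The chargino mass matrix is
\begin{equation}
{\cal M}=\begin{pmatrix}M_2&\sqrt2M_W\sin\beta\\ \sqrt2M_W\cos\beta&\mu\end{pmatrix}
=U^T{\rm diag}(\chi_1,\chi_2)\,V ,
\end{equation}
with masses $0<\chi_1\le\chi_2$ and orthogonal $U,V$. Put
\[
d=\det{\cal M}=\mu M_2-M_W^2\sin2\beta,\qquad P(s)=(s+\chi_1^2)(s+\chi_2^2),
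\]
so that $|d|=\chi_1\chi_2$ and $\chi_1^2+\chi_2^2=\mu^2+M_2^2+2M_W^2$. As in~\cite{FET}, sums over eigenstates can be written as matrix elements. From ${\cal M}_{21}$ and $({\cal M}^{-1})_{12}=-\sqrt2M_W\sin\beta/d$ one finds
\begin{equation}
\sum_a\frac{U_{a2}V_{a1}\chi_a}{s+\chi_a^2}=\sqrt2M_W\cos\beta\;\frac{s-d\tan\beta}{P(s)} .\label{res}
\end{equation}
Both $a_\mu$ and \besg\ then involve the integrals
\begin{equation}
W_n(M)=\int_0^\infty\frac{|d|\,M^{2n}\,ds}{(s+M^2)^{n+1}P(s)}\;\le\;\frac1{M^2+n|d|},\qquad n=1,2 .\label{W}
\end{equation}
To prove the inequality, use $P(s)\ge(s+|d|)^2$ and consider
\[
H(s)=\frac{|d|M^{2n}}{(s+|d|)(s+M^2)^n},\qquad
-H'(s)=\frac{|d|M^{2n}\,[(n+1)s+M^2+n|d|]}{(s+|d|)^2(s+M^2)^{n+1}} .
\]
The integrand of (\ref{W}) is at most $-H'/(M^2+n|d|)$, while $H(0)=1$ and $H(\infty)=0$.

The chargino--sneutrino contribution to $a_\mu$ with the chirality flip inside the loop is~\cite{MW}
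\[
-\frac{g^2m_\mu^2K_\mu}{8\sqrt2\pi^2M_W\cos\beta}\sum_aU_{a2}V_{a1}\chi_a\int_0^1\frac{(1-z)^2\,dz}{(1-z)\chi_a^2+zm_{\tilde\nu}^2},
\]
where $K_\mu>0$ allows for the threshold correction to the muon Yukawa coupling. Substitute $s=zm_{\tilde\nu}^2/(1-z)$ and use (\ref{res}). The term with the explicit factor $\tan\beta$, which we call $a_\mu^\chi$, has the sign of $d$ and obeys
\begin{equation}
|a_\mu^\chi|=\frac{g^2m_\mu^2}{8\pi^2}K_\mu\tan\beta\;W_2(m_{\tilde\nu})\le\frac{g^2m_\mu^2}{8\pi^2}\,\frac{K_\mu\tan\beta}{m_{\tilde\nu}^2+2\chi_1\chi_2}.\label{amu}
\end{equation}

For \besg\ we use eq.~(30) of~\cite{DGG}. The stops are $\tilde t_k=L_k\tilde t_L+R_k\tilde t_R$ with masses $0<m_1\le m_2$. Their mass matrix has the off-diagonal element $m_tX_t$, where $X_t=A_t-\mu\cot\beta$ and $m_t$ is the running mass at the sparticle scale $Q$. The left-handed up and charm squarks have a common mass $m_q$. The chargino contribution to the dipole coefficients $C_{7,8}(Q)$ is
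\begin{align}
C&=C'+\frac K{\cos\beta}\sum_a\bigg\{\frac{M_W}{\sqrt2}U_{a2}V_{a1}\Big[\phi_a(m_q)-\sum_kL_k^2\phi_a(m_k)\Big]\nonumber\\
&\hspace{33mm}-U_{a2}V_{a2}\frac{m_t^2X_t}{2\sin\beta}\,\frac{\phi_a(m_1)-\phi_a(m_2)}{m_2^2-m_1^2}\bigg\},\label{C}\\
C'&=\frac23M_W^2\sum_a\bigg\{V_{a1}^2\frac{F^{(1)}(m_q^2/\chi_a^2)}{m_q^2}\nonumber\\
&\hspace{23mm}-\sum_k\Big(L_kV_{a1}-\frac{R_kV_{a2}m_t}{\sqrt2M_W\sin\beta}\Big)^2\frac{F^{(1)}(m_k^2/\chi_a^2)}{m_k^2}\bigg\}.\nonumber
\end{align}
Here $\phi_a(M)=F^{(3)}(M^2/\chi_a^2)/\chi_a$, and $K=1/(1+\epsilon_b\tan\beta)$ is assumed positive. The loop functions of~\cite{DGG} can be written as
\begin{equation}
F^{(3)}(y)=\int_0^1\frac{w(z)\,dz}{1-z+zy},\qquad F^{(1)}(y)=-\frac{3y}4\int_0^1\frac{z\,w(z)\,dz}{1-z+zy},\label{F}
\end{equation}
with $w=(1-z)(1-z/3)$ for $C_7$ and $w=z(1-z)$ for $C_8$. From now on $C$ denotes the combination $C_7+C_8/3$, for which $w=1-z$ and
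\[
F^{(3)}(y)=F(y)\equiv\frac{y\ln y-y+1}{(y-1)^2}.
\]

This is almost exactly the combination that is measured. To linear order the branching ratio changes by $\delta B=-(8.51\,\Delta C_7+2.16\,\Delta C_8)\cdot10^{-4}$, with the coefficients taken at 160~GeV~\cite{M26}. The running from $Q$ gives~\cite{DGG}
\[
\Delta C_7=\eta^{16/21}C_7+\tfrac83(\eta^{14/21}-\eta^{16/21})C_8,\qquad\Delta C_8=\eta^{14/21}C_8,
\]
where $\eta=\alpha_s(Q)/\alpha_s(160~{\rm GeV})$. Hence $-10^4\delta B$ is given by (\ref{C}) with the weight $w=(1-z)\,b(z)$, where
\[
b(z)=8.51\,\eta^{16/21}(1-z)+(24.85\,\eta^{14/21}-17.02\,\eta^{16/21})\,z .
\]
For $Q$ between 1 and 10~TeV one has $0.66\le\eta\le0.82$ and $6.2\le b(z)\le7.4$. Every estimate below is made on $z$ integrals whose integrands have a fixed sign. The upper bounds on $|C|$ therefore hold for $10^4|\delta B|$ after multiplication by 7.4, and the lower bounds after multiplication by 6.2.

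We split the amplitude as $C=C_h+C_w+C_r$. The higgsino part $C_h$ is the term proportional to $X_t$ in (\ref{C}). In the other term in braces write
\[
\phi_a(M)=\int_0^\infty\frac{M^2\,ds}{(s+M^2)^2}\,\frac{\chi_a}{s+\chi_a^2}
\]
and use (\ref{res}). The piece proportional to $d\tan\beta$ is the wino part,
\begin{equation}
C_w=K\tan\beta\,M_W^2\,{\rm sign}(d)\Big[\sum_kL_k^2W_1(m_k)-W_1(m_q)\Big].
\end{equation}
The function $W_1(M)=|d|\int_0^1dz/P\big(zM^2/(1-z)\big)$ is positive and decreases with $M$. Thus $C_w$ has the sign of $d$ if $m_2\le m_q$, and in all cases
\begin{equation}
|C_w|\le\frac{K\tan\beta\,M_W^2}{m^2+\chi_1\chi_2},\qquad m\equiv\min(m_1,m_q).\label{wino}
\end{equation}
The remainder $C_r$ is not enhanced by $\tan\beta$. It consists of $C'$ and of the piece proportional to $s$ in (\ref{res}), and satisfies
\begin{equation}
|C_r|\le\frac1{4m^2}\Big(M_W^2+\frac{m_t^2}{2\sin^2\beta}\Big)+\frac K2F\Big(\frac{m^2}{2M_W^2}\Big).\label{rem}
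\end{equation}
For the first term, note that $-3/8\le F^{(1)}\le0$ by (\ref{F}). The two parts of $C'$ thus have opposite signs, and the squared stop couplings add up to $1+m_t^2/(2M_W^2\sin^2\beta)$. The second term follows from $s/P(s)\le1/(s+2M_W^2)$, since here too the stops and the light-flavour squarks enter with opposite signs.

The dependence on the trilinear coupling is mainly in $C_h$. Define
\[
p=m_1m_2,\qquad\xi=\frac{|X_t|}{m_1+m_2},\qquad T=\tan\beta+\cot\beta .
\]
We show that for all masses and mixings
\begin{equation}
|C_h|\le\frac1{\sqrt8}\,\frac{KT\,m_t^2\,\xi}{p+\bar\mu^2},\qquad
\bar\mu^2=\frac{p\,(\mu^2+M_W^2)+d^2}{p+M_2^2+M_W^2}.\label{up}
\end{equation}
The mass $\bar\mu$ lies between $\chi_1$ and $\chi_2$ and tends to $|\mu|$ for weak chargino mixing. If in addition $\mu>0$, $d>0$ and all four ratios $\chi_a/m_k$ lie between $1/5$ and $5$, then $C_h$ has the sign of $-X_t$ and
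\begin{equation}
|C_h|\ge\frac13\,\frac{\Omega\,KT\,m_t^2\,\xi}{p+\lambda\,(\mu^2+2M_W^2)},\label{low}
\end{equation}
where
\[
\lambda=\frac{m_1^2+m_1m_2+m_2^2}{3m_1m_2},\qquad\Omega=\Big[1+\frac{2M_W^2(1-\sin2\beta)}{(\mu+M_2)^2}\Big]^{-1/2}.
\]

To derive these bounds, put $\omega_a=U_{a2}V_{a2}$ and write
\begin{equation}
C_h=-KT\,m_t^2\frac{X_t}{m_1+m_2}\sum_a\omega_aG_a,\qquad G_a=\frac{\phi_a(m_1)-\phi_a(m_2)}{2(m_2-m_1)}>0 .\label{Ch}
\end{equation}
We regard $\phi_a(M)$ as a function of $v=\chi_a/M$. From
$-F'(y)=[(y+1)\ln y-2(y-1)]/(y-1)^3$ one obtains
\begin{equation}
\frac{d\phi_a}{dv}=\frac2{\chi_a}\,\frac{f(\ln v)}{1+v^2},\qquad f(t)=\frac{\cosh t\,(t\cosh t-\sinh t)}{\sinh^3t}.
\end{equation}
Consequently
\begin{equation}
G_a=\frac1p\Big\langle\frac{f(\ln v)}{1+v^2}\Big\rangle ,\label{avg}
\end{equation}
where the average is uniform over $v$ between $v_2=\chi_a/m_2$ and $v_1=\chi_a/m_1$.

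The even function $f$ is nearly constant over a wide range. For a constant $c$ and $t\ge0$ consider
\[
g_c(t)=(c-f)\frac{\sinh^3t}{\cosh^2t}=c\,\frac{\sinh^3t}{\cosh^2t}+\tanh t-t .
\]
It vanishes at $t=0$ and has the derivative
\[
g_c'(t)=\tanh^2t\,\Big[c\Big(\cosh t+\frac2{\cosh t}\Big)-1\Big].
\]
Since $x+2/x\ge\sqrt8$, the derivative is non-negative for $c=1/\sqrt8$. For $c=1/3$ it has the sign of $\cosh t-2$, so $g_{1/3}$ first decreases and then increases. It is still negative at $t=\ln5$, where $f=0.3356$. We have proved
\begin{equation}
f(t)\le\frac1{\sqrt8}\quad\mbox{for all }t,\qquad f(t)\ge\frac13\quad\mbox{for }|t|\le\ln5 .\label{f}
\end{equation}
The remaining average is bounded on both sides,
\[
\frac1{1+\langle v^2\rangle}\le\Big\langle\frac1{1+v^2}\Big\rangle=\frac1{v_1-v_2}\arctan\frac{v_1-v_2}{1+v_1v_2}\le\frac1{1+v_1v_2},
\]
where the left inequality is Jensen's. With $v_1v_2=\chi_a^2/p$ and $\langle v^2\rangle=\lambda\chi_a^2/p$ this gives
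\begin{equation}
\frac13\,\frac1{p+\lambda\chi_a^2}\le G_a\le\frac1{\sqrt8}\,\frac1{p+\chi_a^2}.\label{G}
\end{equation}
Only the left inequality needs the restriction on the mass ratios.

It remains to sum over the charginos. From $|\omega_a|\le(U_{a2}^2+V_{a2}^2)/2$ one has
\begin{align*}
\sum_a\frac{|\omega_a|}{p+\chi_a^2}&\le\frac12\Big[({\cal M}{\cal M}^T+p)^{-1}+({\cal M}^T{\cal M}+p)^{-1}\Big]_{22}\\
&=\frac{p+M_2^2+M_W^2}{P(p)}=\frac1{p+\bar\mu^2},
\end{align*}
which proves (\ref{up}). The last expression is a convex combination of the two numbers $1/(p+\chi_a^2)$, so $\chi_1\le\bar\mu\le\chi_2$.

For the lower bound the two charginos must not cancel (the signs of the mixing factors were discussed in~\cite{GN}). The relations $\sum\omega_a\chi_a=\mu$ and $\sum\omega_a/\chi_a=M_2/d$ give, with $s_0=dM_2/\mu>0$,
\[
\omega_1\chi_1(\chi_2^2-\chi_1^2)=\mu(s_0-\chi_1^2),\qquad\omega_2\chi_2(\chi_2^2-\chi_1^2)=\mu(\chi_2^2-s_0).
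\]
Direct substitution shows that
\[
P(-s_0)=-s_0M_W^2\Big[2+\sin2\beta\Big(\frac{M_2}\mu+\frac\mu{M_2}\Big)\Big]<0 .
\]
Hence $\chi_1^2<s_0<\chi_2^2$, and both $\omega_a$ are positive. Let $\sigma=\chi_1+\chi_2$, so that $\sigma^2=(\mu+M_2)^2+2M_W^2(1-\sin2\beta)$ and $\chi_a+d/\chi_a=\sigma$. Then $\sum\omega_a=(\mu+M_2)/\sigma=\Omega$, and
\[
\frac1\Omega\sum_a\omega_a\chi_a^2=\frac{\sigma^2\mu}{\mu+M_2}-d\le\mu^2+2M_W^2 .
\]
Jensen's inequality, applied to the left side of (\ref{G}), now gives (\ref{low}).

There is little room for improvement. For $M_2\to\infty$, $m_2/m_1\to1$ and $|\mu|=m_1/3$, eq.~(\ref{up}) becomes an equality if $1/\sqrt8=0.3536$ is replaced by $f(\ln3)=0.3499$. As an example with finite splittings take $m_1=1.8$, $m_2=2.2$, $\mu=0.5$ and $M_2=1$~TeV. The two bounds then place $|C_h|/(KTm_t^2\xi)$ between 0.078 and 0.084~TeV$^{-2}$.

We now turn to the Higgs mass, which restricts the same variable $\xi$. For a heavy pseudoscalar the one-loop top--stop correction to $m_h^2$ is $3g^2m_t^4h/(8\pi^2M_W^2)$, with~\cite{ERZ}
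\[
h=\ln\frac p{m_t^2}+\frac{X_t^2}{\Delta}\ln\frac{m_2^2}{m_1^2}+\frac{X_t^4}{\Delta^2}\Big(1-\frac{m_1^2+m_2^2}{2\Delta}\ln\frac{m_2^2}{m_1^2}\Big)
\]
and $\Delta=m_2^2-m_1^2$. We claim that $h$ never exceeds the formula for degenerate stops evaluated at the arithmetic mean $\bar M=(m_1+m_2)/2$:
\begin{equation}
h\le\ln\frac{\bar M^2}{m_t^2}+4\xi^2-\frac43\xi^4 .\label{h}
\end{equation}
Indeed, the two mixing terms equal
\[
\int_0^\infty ds\,\Big[\frac{X_t^2}{\Pi}-\frac{sX_t^4}{2\Pi^2}\Big],\qquad\Pi=(s+m_1^2)(s+m_2^2)=(s-p)^2+4\bar M^2s .
\]
Substitute $\tau=(s-p)/(2\bar M\sqrt s)$, and put $k^2=p/\bar M^2\le1$ and $u=\xi^2/(1+\tau^2)$. The integral becomes
\[
J(k)=2\int_{-\infty}^\infty\frac{u-u^2/2}{\sqrt{\tau^2+k^2}}\,d\tau ,\qquad J(1)=4\xi^2-\frac43\xi^4 .
\]
Because $u-u^2/2\le1/2$,
\[
J(k)-J(1)\le\int_{-\infty}^\infty\Big[\frac1{\sqrt{\tau^2+k^2}}-\frac1{\sqrt{\tau^2+1}}\Big]d\tau=\ln\frac{\bar M^2}p ,
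\]
which is (\ref{h}).

The measured Higgs mass requires a minimal value of $h$. We write this requirement as
\begin{equation}
h\ge\ln(M_*^2/m_t^2)+3,\label{Mstar}
\end{equation}
so that $M_*$ is the smallest common stop mass that is sufficient at maximal mixing. Together with (\ref{h}) it implies $\bar M\ge M_*$ and
\begin{equation}
\xi_-\le\xi\le\xi_+,\qquad\xi_\pm^2(\bar M)=\frac32\pm\sqrt{\frac32\ln\frac{\bar M}{M_*}},\label{win}
\end{equation}
where $\xi_-=0$ if the right side is negative. The window holds for any stop splitting, and its ends are reached as $m_2/m_1\to1$.

All other contributions to $m_h$ are represented only through $M_*$. This is an approximation, and (\ref{Mstar}) is the precise assumption we make. Complete calculations for a degenerate spectrum require stops of about 2~TeV~\cite{Slavich}. We use $M_*=1$~TeV, which widens the window. The upper end depends weakly on this choice: at $\bar M=3$~TeV it is $\xi_+=1.67$ for $M_*=1$~TeV and 1.51 for $M_*=2$~TeV. One has $\xi_+\le2$ up to $\bar M=64M_*$.

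The trilinear coupling can now be removed from \besg. The ratio $\xi_+(M)/M$ decreases for $M\ge1.04M_*$. Indeed, with $x=\xi_+^2-3/2$ one has $d\ln\xi_+/d\ln M=3/[8x(x+3/2)]$, which is below one for $x\ge0.22$. If $m\ge1.04M_*$, then $p\ge m\bar M$ and $\bar M\ge m$ give $\xi/p\le\xi_+(m)/m^2$. Eqs.~(\ref{wino}) and (\ref{up}) thus yield
\begin{equation}
|C_h|+|C_w|\le\frac{KT}{m^2}\Big[\frac{m_t^2\,\xi_+(m)}{\sqrt8}+M_W^2\Big]\label{env}
\end{equation}
for all $A_t$, $\mu$, $M_2$ and all values of the heavier squark masses. No condition of vacuum stability has been used. Table~\ref{t1} shows the resulting limits on the rate, with the remainder (\ref{rem}) included.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|ccccc}
$m$ [TeV]&2&3&4&5&6\\ \hline
$\xi_+(m)$&1.59&1.67&1.72&1.75&1.77\\ \hline
$\tan\beta=10$&0.43&0.20&0.12&0.08&0.06\\
$\tan\beta=35$&1.31&0.61&0.35&0.23&0.16\\
$\tan\beta=50$&1.84&0.85&0.49&0.32&0.23
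\end{tabular}
\caption{\label{t1}Upper bounds on the linear chargino contribution to $10^4|\delta B|$, given by 7.4 times the sum of (\ref{env}) and (\ref{rem}), for $M_*=1$~TeV, $m_t=150$~GeV and $K\le1$. For $K>1$ the entries should be multiplied by $K$. The present combined experimental and theoretical error is 0.24.}
\end{center}
\end{table}

The bound (\ref{env}) is nearly attained for $m\gg m_t$, where the stop splitting caused by the mixing is negligible. Take both stops at $m$, $\xi=\xi_+$, $X_t<0$, $m_q\to\infty$ and $M_2=\mu=m/4$. Then $G_a=\frac{16}{17}f(\ln4)/m^2=0.325/m^2$ and $W_1(m)=0.788/m^2$, and the two amplitudes add. For $\xi_+\ge1.5$ and large $\tan\beta$ their sum is at least 87\% of the right side of (\ref{env}).

The lower end of the window connects \besg\ with $a_\mu$. Assume the conditions of (\ref{low}), together with $X_t<0$ and $m_2\le m_q$. These signs and this ordering are the usual ones in the CMSSM with $\mu>0$. Then $a_\mu^\chi$, $C_h$ and $C_w$ are all positive, so both enhanced amplitudes lower the \besg\ rate. Inserting $\xi\ge\xi_-$ in (\ref{low}) and eliminating $\tan\beta$ with (\ref{amu}) gives
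\begin{equation}
C_h+C_w\ \ge\ \frac{8\pi^2m_t^2}{3g^2m_\mu^2}\,\frac K{K_\mu}\,\Omega\,\xi_-(\bar M)\,
\frac{m_{\tilde\nu}^2+2\chi_1\chi_2}{m_1m_2+\lambda(\mu^2+2M_W^2)}\;a_\mu^\chi .\label{three}
\end{equation}
The first factor is $1.26\cdot10^8$ for $m_t=150$~GeV and $g^2=0.42$. Apart from the correction factors $K/K_\mu$ and $\Omega$, only masses appear. A positive $a_\mu^\chi$ therefore forces a deficit in \besg\ of known minimal size. The escape noticed in~\cite{BHSK}, where $A_0$ is chosen to reduce $|X_t|$, is limited by $\xi_-$. The mixing can vanish only if $\bar M\ge e^{3/2}M_*$.

Eq.~(\ref{env}) requires both stops to be heavy. In the CMSSM a large $|A_0|$ can make one stop light at any $m_0$ and $m_{1/2}$, so this case needs a further argument. We use the one-loop renormalization group equations and the tree-level minimization conditions at the scale $Q$~\cite{primer}, combined into a sum rule of the kind studied in~\cite{MR}. For universal boundary conditions
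\begin{gather*}
m_{Q_3}^2=m_{Q_1}^2-I_t-I_b,\qquad m_{U_3}^2=m_{U_1}^2-2I_t,\qquad m_{E_3}^2=m_{E_1}^2-2I_\tau,\\
m_{H_u}^2=m_{L_1}^2-3I_t,\qquad m_{H_d}^2=m_{L_1}^2-3I_b-I_\tau .
\end{gather*}
The Yukawa integrals $I_f$ contain all the dependence on $A_0$ and need not be known. We assume $I_\tau\ge0$, i.e.\ that the right-handed stau has a smaller soft mass than the selectron. We also assume $m_t\ge110$~GeV and $M_2,m_{L_1}\ge180$~GeV.

For $M_A^2>0$ the minimization conditions give
\begin{align*}
\mu^2+m_{H_u}^2&=M_A^2\cos^2\beta+\tfrac12M_Z^2\cos2\beta\ge-\tfrac12M_Z^2,\\
\mu^2+m_{H_d}^2&=M_A^2\sin^2\beta-\tfrac12M_Z^2\cos2\beta\ge0 .
\end{align*}
Thus $3I_t\le m_{L_1}^2+\mu^2+M_Z^2/2$ and $3I_b\le m_{L_1}^2+\mu^2$. With $k_i=\alpha_i(Q)/\alpha_{GUT}$ define
\begin{equation}
S=m_{U_1}^2-\frac23m_{L_1}^2=\frac{m_0^2}3+\Big[\frac89(k_3^2-1)-(1-k_2^2)+\frac5{99}(1-k_1^2)\Big]m_{1/2}^2 .
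\end{equation}
The $D$ terms of the left- and right-handed stops are at least $-M_Z^2/2$ and $-M_Z^2/6$, and $m_{Q_1}\ge m_{U_1}$. The smaller diagonal element $N$ of the stop mass-squared matrix therefore obeys
\begin{equation}
N+\frac23\mu^2\ge S+m_t^2-\frac23M_Z^2\ge S+M_W^2 .\label{sum}
\end{equation}
Likewise $m_q^2\ge S$. A light stop is thus always accompanied by a heavy higgsino.

To include the mixing, note that the positive square root of the stop mass-squared matrix ${\cal M}_{\tilde t}^2$ is $({\cal M}_{\tilde t}^2+p)/(m_1+m_2)$. Its off-diagonal element has modulus $\varepsilon=\xi m_t$. If its diagonal elements are $l$ and $r$, then $N=\min(l,r)^2+\varepsilon^2$, $p=lr-\varepsilon^2$ and $m_1\ge\min(l,r)-\varepsilon$. Hence
\begin{equation}
p\ge N-2\varepsilon^2,\qquad(m_1+\varepsilon)^2\ge N-\varepsilon^2 .\label{sq}
\end{equation}
By (\ref{up}), $\bar\mu^2$ is a weighted mean of $\mu^2+M_W^2$ and $d^2/(M_2^2+M_W^2)$. Since $d^2\ge\mu^2M_2^2-M_W^2(\mu^2+M_2^2)$ and $M_2^2\ge5M_W^2$, both are at least $\frac23\mu^2-M_W^2$. With (\ref{sum}) and (\ref{sq}) this gives $p+\bar\mu^2\ge S-2\varepsilon^2$.

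For the wino term put $\Lambda=\sqrt{S-\varepsilon^2}-\varepsilon$, assumed positive. Eqs.~(\ref{sum}), (\ref{sq}) and the triangle inequality give $m^2+\frac23\mu^2\ge\Lambda^2$. The function $\Lambda^2-\frac23\mu^2+|\mu|M_2$ is concave in $|\mu|$, so on $0\le|\mu|\le\sqrt{3/2}\,\Lambda$ it is smallest at an end point. It follows for all $\mu$ that $m^2+|\mu|M_2\ge\min(\Lambda^2,\sqrt{3/2}\,\Lambda M_2)$. Using $\chi_1\chi_2\ge|\mu|M_2-M_W^2$ in (\ref{wino}), we arrive at
\begin{equation}
|C_h|+|C_w|\le KT\bigg[\frac{m_t^2\,\xi/\sqrt8}{S-2\xi^2m_t^2}+\frac{M_W^2}{\min(\Lambda^2,\sqrt{3/2}\,\Lambda M_2)-M_W^2}\bigg],\label{cmssm}
\end{equation}
provided the denominators are positive. The right side increases with $\xi$, which may therefore be replaced by $\xi_+(\bar M)$.

Typical values for $Q$ of a few TeV are $(k_1,k_2,k_3)=(0.45,0.8,2.0)$. They give $M_2=0.8\,m_{1/2}$ and $S\ge m_0^2/3+2.3\,m_{1/2}^2$. For $m_{1/2}\ge3$~TeV and $\xi\le2$ the bracket in (\ref{cmssm}) is then below $1.3\cdot10^{-3}$. The enhanced terms change the rate by less than $KT\cdot10^{-6}$, however light the lighter stop is. Unlike (\ref{up}) and (\ref{env}), this bound is not close to optimal, because it ignores the correlation between $X_t$ and $\mu$. It does not strengthen the direct LHC limits on $m_{1/2}$.

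\vspace*{2mm}
In summary, the interplay of the trilinear coupling with \besg\ and the Higgs mass, found numerically for the CMSSM in~\cite{BHSK}, can be described in closed form and without universality. The higgsino amplitude is proportional to $|X_t|/(m_1+m_2)$, with a coefficient enclosed by (\ref{up}) and (\ref{low}), and the Higgs mass confines this ratio to the window (\ref{win}). The upper end of the window limits the possible effect in \besg. The lower end makes a deficit unavoidable when $a_\mu^\chi$ is positive, under the conditions of (\ref{three}).

Since the data now agree with the SM, they give no upper limit on the sparticle masses, but they would do so if a deviation appeared. Take $K\le1$ and the inputs of Table~\ref{t1}. A chargino contribution of $0.5\cdot10^{-4}$ to the branching ratio, about two present standard deviations, requires an up-type squark below 4~TeV for any $\tan\beta\le50$. If it comes from the higgsino term and $\xi\le2$, eq.~(\ref{up}) puts both $\sqrt{m_1m_2}$ and the lighter chargino below 2.9\,(3.5)~TeV for $\tan\beta=35\,(50)$. Conversely, if the stops and the left-handed up and charm squarks are heavier than 5\,(6)~TeV, the chargino loops shift the rate by less than its present error, for every value of $A_t$, $\mu$ and $M_2$ compatible with the Higgs mass.

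\end{document}
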